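\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\def\O{{\Omega}}
\def\n{{\nabla}}
\def\p{{\varphi}}

\begin{document}

\title{Optimisation of the total population size for logistic diffusive equations: the bang-bang property by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of distributing a limited amount of resources in a habitat so as to maximise the equilibrium population of a logistic-diffusive model. Mazari, Nadin and Privat proved that every optimal distribution is bang-bang. We give a short proof of this theorem which does not differentiate the state with respect to the control, and which uses no adjoint state, no optimality conditions and no spectral theory. Instead, we compare the perturbed equilibrium with an explicit function. The same argument applies to increasing criteria of class $\mathscr C^2$. We also give a direct proof of their lower bound $\Vert m_\mu^*\Vert_{BV}\gtrsim 1/\sqrt\mu$ for maximisers in a cube.
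\end{abstract}

\section{Introduction}

This article concerns an optimal control problem from spatial ecology: where should resources be placed in order to sustain the largest population? The model is recalled in Section~\ref{Se:Model} and the theorems are stated in Section~\ref{Se:Results}. These theorems are due to Mazari, Nadin and Privat \cite{MNP}, and our contribution lies in their proofs.
\begin{itemize}
\item Our main purpose is the \emph{bang-bang property}: an optimal distribution takes only the two extreme values allowed. The proofs known to us go through second order optimality conditions (see Section~\ref{Se:Bib}). We derive the property from one integral identity and Rellich's theorem.
\item We also recover the \emph{fragmentation rate} of optimal distributions for small diffusivities, by testing the state equation against the difference between the resources and the population density.
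\end{itemize}

\subsection{Model and statement of the problems}\label{Se:Model}

Throughout, $\O\subset\R^d$ is either a bounded connected open set with a $\mathscr C^2$ boundary, or the cube $(0;1)^d$. Given $m_0\in(0;|\O|)$, the admissible resource distributions form the set
\[
\mathcal M(\O):=\left\{m\in L^\infty(\O),\ 0\leq m\leq 1,\ \int_\O m=m_0\right\}.
\]
For a dispersal rate $\mu>0$ and $m\in\mathcal M(\O)$, the population density $\theta_{m,\mu}\in W^{1,2}(\O)$ is the unique non-negative, non-zero solution of
\begin{equation}\label{LDE}\tag{$\mathbf E_{m,\mu}$}
\begin{cases}
\mu\Delta\theta+\theta(m-\theta)=0&\text{in }\O,\\
\partial_\nu\theta=0&\text{on }\partial\O.
\end{cases}
\end{equation}
Its existence and uniqueness are classical \cite{BHR,CC}, and so are the bounds
\begin{equation}\label{Eq:Bounds}
0<\inf_\O\theta_{m,\mu}\leq\theta_{m,\mu}\leq 1,
\end{equation}
which come from the maximum principle and Hopf's lemma. In the cube, these facts reduce to the periodic case by even reflection. Our proof of the bang-bang property takes nothing else for granted about \eqref{LDE}.

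The problem under study is
\begin{equation}\label{Eq:Pv}\tag{$P_\mu$}
\boxed{\sup_{m\in\mathcal M(\O)}F_\mu(m),\qquad\text{where }F_\mu(m):=\int_\O\theta_{m,\mu}.}
\end{equation}

\subsection{Main results}\label{Se:Results}

\subsubsection{The bang-bang property}

\begin{theorem}\label{Th:BangBang}
Let $\mu>0$. Every solution $m_\mu^*$ of \eqref{Eq:Pv} is of the form $m_\mu^*=\mathbf 1_E$ for some measurable set $E\subset\O$.
\end{theorem}

This is \cite[Theorem 1]{MNP}, which is stated for $\mathscr C^2$ domains. We include the cube because it is the setting of Theorem~\ref{Th:Frag}.

\begin{remark}[Sketch of the proof]
Let $\theta=\theta_{m,\mu}$ and let $h$ be a small perturbation of $m$. Solving one linear equation gives a function $v$ such that $\theta e^v$ is \emph{exactly} the equilibrium associated with the resources
\[
m+h-f,\qquad\text{where } f=\mu|\n v|^2-\theta(e^v-1-v).
\]
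Up to changing the sign of $h$, this equilibrium carries at least as much population as $\theta$. The distribution $m+h$ has the surplus $f$ in addition. A comparison lemma shows that this surplus increases the population as soon as $\int_\O|\n v|^2$ is much larger than $\int_\O v^2$. If $m$ is not bang-bang, the available functions $v$ span an infinite-dimensional space, so this can be arranged.
\end{remark}

The argument also gives \cite[Theorem 2]{MNP}.

\begin{theorem}\label{Th:Jcroi}
Let $\mu>0$ and let $j\in\mathscr C^2([0;1])$ satisfy $j'>0$. Every maximiser of
$\mathcal J_{j,\mu}(m):=\int_\O j(\theta_{m,\mu})$
in $\mathcal M(\O)$ is the characteristic function of a measurable set.
\end{theorem}

\subsubsection{The fragmentation rate for small diffusivities}

We write $|m|_{TV}$ for the total variation of $m$ in $\O$, with the value $+\infty$ if $m\notin BV(\O)$, and $\Vert m\Vert_{BV}=\Vert m\Vert_{L^1}+|m|_{TV}$. The next statement contains \cite[Theorem 3]{MNP}.

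\begin{theorem}\label{Th:Frag}
Let $\O=(0;1)^d$. There is a constant $C_0=C_0(d,m_0)>0$ such that, for all $\mu\in(0;1]$, every solution $m_\mu^*$ of \eqref{Eq:Pv} satisfies
\[
\Vert m_\mu^*\Vert_{BV}\geq|m_\mu^*|_{TV}\geq\frac{C_0}{\sqrt\mu}.
\]
\end{theorem}

\subsection{Bibliographical comments on \eqref{Eq:Pv}}\label{Se:Bib}

\paragraph{The bang-bang property.}
The problem was raised by Lou \cite{Lou08}, following \cite{Lou06}, and its optimality system was studied in \cite{Ding}. Nagahara and Yanagida \cite{NY} showed that, for a maximiser, the set $\{0<m<1\}$ has empty interior. The bang-bang property was obtained for large $\mu$ in \cite{MNP20}, and for every $\mu$ in \cite{MNP} by a spectral method.

Ferreri, Mazari-Fouquer and Prunier \cite{FMP} recently proved it for a wider class of equations and criteria, as the first step of a regularity theory for the optimal set. They take $\log\theta_{m,\mu}$ as the unknown, and their framework relies on the differentiability of the control-to-state map and on the switching function. Bulai, Gladiali and Pellacci \cite{BGP} treat Gompertz growth by the second order strategy of \cite{MNP,FMP}.

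\paragraph{Fragmentation.}
Mazari and Ruiz-Balet \cite{MRB} proved that the $BV$-norm of maximisers blows up as $\mu\to0^+$; see also \cite{HK}. The rate was found in \cite{MNP} through energy estimates.

\paragraph{Origin of the ideas used here.}
The principle that oscillating perturbations make a gradient term dominate a zeroth order term comes from \cite{NY,MNP}. The logarithmic unknown is the one used in \cite{FMP}. Lemma~\ref{Le:Ratio} is a Picone-type identity, as in the uniqueness proof of Brezis and Oswald \cite{BO}. The test functions of Lemma~\ref{Le:Comp} are those of Kato's inequality and of the $L^1$ theory of semilinear equations \cite{Kato,BS}. To our knowledge, the new point is to combine the explicit equilibrium $\theta e^v$ with such a comparison, in place of the second derivative and the adjoint state.

\section{Proofs of Theorems \ref{Th:BangBang} and \ref{Th:Jcroi}}

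\subsection{Proof of Theorem \ref{Th:BangBang}}

\paragraph{Two properties of equilibria}
Let $X:=W^{1,2}(\O)\cap L^\infty(\O)$. This space is stable under products and under composition with $\mathscr C^1$ functions. Given $n\in L^1(\O)$, of any sign, we call $u\in X$ an \emph{equilibrium for $n$} if $\inf_\O u>0$ and
\begin{equation}\label{Eq:Weak}
\forall\p\in X,\qquad\mu\int_\O\n u\cdot\n\p=\int_\O u(n-u)\p.
\end{equation}
By \eqref{Eq:Bounds}, $\theta_{m,\mu}$ is an equilibrium for $m$ whenever $m\in\mathcal M(\O)$.

\begin{lemma}\label{Le:Ratio}
Let $u$ be an equilibrium for $n$, let $z\in X$ and $f\in L^1(\O)$. Then $ue^z$ is an equilibrium for $n+f$ if and only if
\begin{equation}\label{Eq:Ratio}
\forall\p\in X,\qquad\mu\int_\O u^2\n z\cdot\n\p=\int_\O u^2\left(f+\mu|\n z|^2-u(e^z-1)\right)\p.
\end{equation}
\end{lemma}

\begin{proof}
The map $\p\mapsto ue^{-z}\p$ is a bijection of $X$. Write the equation for $ue^z$ with the test function $ue^{-z}\p$, and subtract the equation for $u$ with the test function $u\p$. Since
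\[
\n(ue^z)\cdot\n(ue^{-z}\p)-\n u\cdot\n(u\p)=u^2\n z\cdot\n\p-u^2|\n z|^2\p,
\]
the difference is \eqref{Eq:Ratio}.
\end{proof}

\begin{lemma}\label{Le:Comp}
Let $u$ and $\tilde u$ be equilibria for $n$ and $n+f$ respectively, and let $0<a\leq b$. Set $\rho:=au^2$ on $\{\tilde u\geq u\}$ and $\rho:=bu^2$ on $\{\tilde u<u\}$. Then
\[
\int_\O\rho\,(\tilde u-u)\geq\int_\O\rho f.
\]
\end{lemma}

\begin{proof}
Let $z:=\log(\tilde u/u)\in X$. For $k\geq1$, let $G_k$ be a smooth non-increasing function equal to $b$ on $(-\infty;-1/k]$ and to $a$ on $[0;+\infty)$. Taking $\p=G_k(z)$ in \eqref{Eq:Ratio} gives
\[
\int_\O u^2G_k(z)\,(\tilde u-u-f)=\mu\int_\O u^2\big(G_k(z)-G_k'(z)\big)|\n z|^2\geq0.
\]
As $k\to\infty$, $u^2G_k(z)$ converges boundedly to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:BangBang}]
Let $m\in\mathcal M(\O)$ not be a characteristic function, so that $A:=\{\delta\leq m\leq1-\delta\}$ has positive measure for some $\delta>0$. We show that $m$ is not a maximiser. Set
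\[
\theta:=\theta_{m,\mu},\qquad\sigma:=e^{-2}\Big(\inf_\O\theta\Big)^2\in(0;e^{-2}].
\]

\medskip\noindent\textbf{Step 1: choice of the perturbation.}
For $h\in L^\infty(\O)$, the Lax--Milgram theorem gives a unique $v\in W^{1,2}(\O)$ such that
\begin{equation}\label{Eq:Lin}
\forall\p\in W^{1,2}(\O),\qquad\mu\int_\O\theta^2\n v\cdot\n\p=\int_\O\theta^2(h-\theta v)\p.
\end{equation}
Testing with $(\pm v-M)_+$, where $M=\Vert h/\theta\Vert_{L^\infty}$, shows that $|v|\leq M$.

The map $h\mapsto v$ is linear and injective. The bounded functions $h$ that vanish outside $A$ and have zero integral form an infinite-dimensional space, so the corresponding functions $v$ include an $L^2$-orthonormal sequence. By Rellich's theorem, the gradients of this sequence are unbounded in $L^2$. Hence there is such an $h$ for which
\begin{equation}\label{Eq:Osc}
\mu\sigma^2\int_\O|\n v|^2>\sigma^{-2}\int_\O v^2.
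\end{equation}
Multiplying $h$ by a small non-zero constant of the appropriate sign, we may also assume that
\begin{equation}\label{Eq:Norm}
m+h\in\mathcal M(\O),\qquad|v|\leq1,\qquad\int_\O\theta v\geq0.
\end{equation}

\medskip\noindent\textbf{Step 2: an explicit equilibrium.}
Define
\[
u:=\theta e^v,\qquad f:=\mu|\n v|^2-\theta(e^v-1-v)\in L^1(\O).
\]
Since $h-\theta v=(h-f)+\mu|\n v|^2-\theta(e^v-1)$, equation \eqref{Eq:Lin} and Lemma~\ref{Le:Ratio} show that $u$ is an equilibrium for $m+h-f$. From $\theta\leq1$, $|v|\leq1$ and \eqref{Eq:Norm} we get
\begin{equation}\label{Eq:Three}
\sigma\leq u^2\leq\sigma^{-1},\qquad f\geq\mu|\n v|^2-v^2,\qquad\int_\O u\geq\int_\O\theta(1+v)\geq F_\mu(m).
\end{equation}

\medskip\noindent\textbf{Step 3: comparison.}
Apply Lemma~\ref{Le:Comp} to $u$ and $\tilde u:=\theta_{m+h,\mu}$, with $a=\sigma$ and $b=\sigma^{-1}$. Then $\sigma^2\leq\rho\leq1$ where $\tilde u\geq u$, and $1\leq\rho\leq\sigma^{-2}$ where $\tilde u<u$. In both cases $\tilde u-u\geq\rho\,(\tilde u-u)$. Using \eqref{Eq:Three} and \eqref{Eq:Osc}, we conclude that
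\begin{align*}
F_\mu(m+h)-F_\mu(m)&\geq\int_\O(\tilde u-u)\geq\int_\O\rho\,(\tilde u-u)\geq\int_\O\rho f\\
&\geq\mu\sigma^2\int_\O|\n v|^2-\sigma^{-2}\int_\O v^2>0.\qedhere
\end{align*}
\end{proof}

\subsection{Comparison with the proofs of \cite{MNP,FMP}}

The proof in \cite{MNP} also ends with a gradient term dominating an $L^2$ term. The difference lies in what is needed to get there.
\begin{itemize}
\item In \cite{MNP}, the map $m\mapsto\theta_{m,\mu}$ is differentiated twice. Here Step~2 is an exact identity. Equation \eqref{Eq:Lin} is the linearised equation for $\log\theta_{m,\mu}$, but we never need to know that $v$ is a derivative, and no remainder has to be controlled.
\item In \cite{MNP}, an adjoint state $p$ is introduced, its positivity is deduced from a principal eigenvalue estimate, and $\Delta(p/\theta)$ is bounded by elliptic regularity. Here the weight $\rho$ is explicit and is never differentiated.
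\item The first order optimality condition is replaced by a choice of sign in \eqref{Eq:Norm}.
\item The eigenfunction expansion, and the subsequent approximation of an $L^2$ perturbation by bounded ones, are replaced by Rellich's theorem.
\end{itemize}
Passing to the logarithm, as in \cite{FMP}, does not by itself remove the derivatives of the state or the adjoint equation. It is Lemma~\ref{Le:Comp}, applied to $\theta e^v$, that does so.

\subsection{Proof of Theorem \ref{Th:Jcroi}}

Extend $j$ to a $\mathscr C^2$ function on $[0;e]$ with $j'>0$. Choose $K\geq1$ such that $K^{-1}\leq j'\leq K$ on $[0;e]$ and, by Taylor's formula,
\begin{equation}\label{Eq:Taylor}
j(te^s)\geq j(t)+tj'(t)s-Ks^2\qquad\text{for }t\in[0;1],\ |s|\leq1.
\end{equation}
Let $m\in\mathcal M(\O)$ not be a characteristic function, and keep the notation above. Step~1 provides $h$ with $m+h\in\mathcal M(\O)$, $|v|\leq1$ and
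\[
\int_\O\theta j'(\theta)v\geq0,\qquad\frac{\mu\sigma^2}K\int_\O|\n v|^2>K(1+\sigma^{-2})\int_\O v^2.
\]
As in Step~2, $u=\theta e^v$ is an equilibrium for $m+h-f$ and the first two estimates of \eqref{Eq:Three} hold. Moreover, \eqref{Eq:Taylor} gives $\int_\O j(u)\geq\mathcal J_{j,\mu}(m)-K\int_\O v^2$.

In Step~3, take $a=\sigma/K$ and $b=K/\sigma$. Then $\sigma^2/K\leq\rho\leq1/K$ where $\tilde u\geq u$, and $K\leq\rho\leq K\sigma^{-2}$ where $\tilde u<u$. Hence $j(\tilde u)-j(u)\geq\rho\,(\tilde u-u)$, and Lemma~\ref{Le:Comp} yields
\begin{align*}
\mathcal J_{j,\mu}(m+h)-\mathcal J_{j,\mu}(m)&\geq\int_\O\rho f-K\int_\O v^2\\
&\geq\frac{\mu\sigma^2}K\int_\O|\n v|^2-K(1+\sigma^{-2})\int_\O v^2>0.
\end{align*}
Thus $m$ is not a maximiser.\qed

\section{Proof of Theorem \ref{Th:Frag}}

In this section $\O=(0;1)^d$. For a function $g$ on $\O$, we denote by $g^\sharp$ its extension to $\R^d$ that is even and $2$-periodic in each variable. Thanks to the Neumann condition, $\theta_{m,\mu}^\sharp$ solves the logistic equation with resources $m^\sharp$ in the whole of $\R^d$.

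\paragraph{Main idea}
As in \cite{MNP}, we bound the excess population $F_\mu(m)-m_0$ from above by the total variation of $m$, and from below at the optimum.

\begin{lemma}\label{Le:Upper}
There is a constant $C_d$, depending only on $d$, such that
\[
\forall\mu>0,\ \forall m\in\mathcal M(\O),\qquad\big(F_\mu(m)-m_0\big)^3\leq C_d\sqrt\mu\,|m|_{TV}.
\]
\end{lemma}

\begin{lemma}\label{Le:Lower}
There is a constant $\eta=\eta(d,m_0)>0$ such that $\sup_{\mathcal M(\O)}F_\mu\geq m_0+\eta$ for all $\mu\in(0;1]$.
\end{lemma}

Theorem~\ref{Th:Frag} follows, with $C_0=\eta^3/C_d$.

\begin{proof}[Proof of Lemma \ref{Le:Upper}]
We may assume that $m\in BV(\O)$. Let $\theta=\theta_{m,\mu}$. The function $U(x):=\theta^\sharp(\sqrt\mu\,x)$ satisfies $|U|\leq1$ and $|\Delta U|\leq1$ in $\R^d$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT}, applied in unit balls to mollifications of $U$, gives $|\n U|\leq C_d$. Thus $|\n\theta|\leq C_d/\sqrt\mu$, and by density \eqref{Eq:Weak} holds for $\theta$ with any $\p\in W^{1,1}(\O)$.

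By \cite[Theorem 3.9]{AFP}, there are smooth functions $m_k$ with $m_k\to m$ in $L^1(\O)$ and $\int_\O|\n m_k|\to|m|_{TV}$. The choice $\p=m_k-\theta$ gives
\[
\int_\O\theta(m-\theta)(m_k-\theta)=\mu\int_\O\n\theta\cdot\n m_k-\mu\int_\O|\n\theta|^2\leq C_d\sqrt\mu\int_\O|\n m_k|.
\]
Let $k\to\infty$. Since $(\theta-m)_+\leq\theta$, Jensen's inequality yields
\[
\big(F_\mu(m)-m_0\big)^3\leq\int_\O(\theta-m)_+^3\leq\int_\O\theta(\theta-m)^2\leq C_d\sqrt\mu\,|m|_{TV}.\qedhere
\]
\end{proof}

Lemma~\ref{Le:Lower} is essentially \cite[Lemma 2]{MRB}. We include a proof, which uses the periodisation idea of that paper and an identity of Lou \cite{Lou06}.

\begin{proof}[Proof of Lemma \ref{Le:Lower}]
Fix a non-constant $\bar m\in\mathcal M(\O)$, and $\zeta\in\mathscr C^1(\overline\O)$ with $\int_\O\zeta=0$ and $\int_\O\zeta\bar m=1$. For $\lambda\in[1;4]$, let $\theta=\theta_{\bar m,\lambda}$ and $w=\log\theta$. Testing the equation for $\theta$ with $\p/\theta$ gives
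\[
\forall\p\in X,\qquad\int_\O(\bar m-\theta)\p=\lambda\int_\O\n w\cdot\n\p-\lambda\int_\O|\n w|^2\p.
\]
With $\p=1$ we obtain $F_\lambda(\bar m)-m_0=\lambda\Vert\n w\Vert_{L^2}^2$. Now take $\p=\zeta$, and bound $\int_\O\zeta\theta$ by the Poincar\'e--Wirtinger inequality and $|\n\theta|\leq|\n w|$. This gives
\[
1\leq C\left(\Vert\n w\Vert_{L^2}+\Vert\n w\Vert_{L^2}^2\right),
\]
where $C$ depends only on $\zeta$. Hence there is $\eta>0$ such that $F_\lambda(\bar m)\geq m_0+\eta$ for all $\lambda\in[1;4]$.

Given $\mu\in(0;1]$, let $k:=\lceil\mu^{-1/2}\rceil$, so that $\lambda:=k^2\mu\in[1;4]$, and set $m(x):=\bar m^\sharp(kx)$. By uniqueness, $\theta_{m,\mu}(x)=\theta^\sharp_{\bar m,\lambda}(kx)$. Since $(0;k)^d$ is made of $k^d$ reflected copies of $\O$, we have $m\in\mathcal M(\O)$ and $F_\mu(m)=F_\lambda(\bar m)\geq m_0+\eta$.
\end{proof}

\section{Conclusion: scope of the comparison argument}

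\paragraph{Constraints.}
The perturbation of Step~1 can be taken arbitrarily small in $L^\infty(\O)$. Theorems~\ref{Th:BangBang} and~\ref{Th:Jcroi} therefore hold for $L^\infty$-local maximisers. They also hold under finitely many additional linear constraints on $m$, because the space of perturbations remains infinite-dimensional.

\paragraph{Domains and boundary conditions.}
The regularity of $\O$ was used only through \eqref{Eq:Bounds} and the compactness of the embedding $W^{1,2}(\O)\hookrightarrow L^2(\O)$. For a Robin condition $\partial_\nu\theta+\beta\theta=0$ with $\beta>0$, the two boundary integrals cancel in the proof of Lemma~\ref{Le:Ratio}. The whole argument is then unchanged, provided that every $m\in\mathcal M(\O)$ has a positive equilibrium satisfying \eqref{Eq:Bounds}.

\paragraph{Limitations.}
The choice of $a$ and $b$ requires both $\theta$ and $j'$ to be bounded away from zero. As it stands, the proof does not cover Dirichlet conditions, nor the criteria with a partly vanishing derivative that are allowed in \cite{FMP}.

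\end{document}
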